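# Large global solutions of Ruggeri's hyperbolic fluid equations and the Navier–Stokes–Fourier limit for all time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Ruggeri's nonlinear symmetric hyperbolic model of a viscous, heat-conducting fluid, with three independent relaxation times. For initial data of any size, we prove that the model has uniformly bounded global smooth solutions for small relaxation times if and only if the Navier–Stokes–Fourier system has a bounded global smooth solution. The solutions then converge uniformly on $0\le t<\infty$, also for ill-prepared data. In $\mathbb R^3$ we obtain the optimal convergence rate and, for integrable data, the uniform decay rate $(1+t)^{-3/4}$. The convergence extends to bounded entropy solutions, which may contain shocks. For the polytropic gas, global existence and convergence are unconditional for arbitrarily large one-dimensional data and for three-dimensional perturbations of arbitrarily large planar data.

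## 1. Introduction

### 1.1. The equations

Let $d\le 3$ and $V=(\rho,u,\theta)\in\mathcal O=(0,\infty)\times\mathbb R^d\times(0,\infty)$. The pressure $p$, internal energy $e$, entropy $\mathsf s$ and transport coefficients $\eta,\zeta,\chi$ are smooth functions of $(\rho,\theta)$ with
$$\theta\,d\mathsf s=de+p\,d(1/\rho),\qquad p_\rho>0,\quad e_\theta>0,\qquad \eta,\zeta,\chi>0 .$$
Put $\mathsf E=\rho(e+|u|^2/2)$ and $\Pi=\Sigma+\sigma I$, with $\Sigma$ symmetric and trace-free. Ruggeri's system [19], in the form recalled in [7], consists of
$$
\begin{aligned}
\partial_t\rho+\operatorname{div}(\rho u)&=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u+pI+\Pi)&=0,\\
\partial_t\mathsf E+\operatorname{div}\big((\mathsf E+p)u+\Pi u+q\big)&=0,
\end{aligned}\tag{1.1}
$$
$$
\mathcal T\big[\partial_t(\rho Z)+\partial_j(\rho u_jZ)\big]+\mathcal BV+\Lambda(V)Z=0.\tag{1.2}
$$
Repeated spatial indices are summed, and
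$$
Z=(Z_1,Z_2,Z_3)=\Big(\frac\Sigma\theta,\frac\sigma\theta,\frac q{\theta^2}\Big),\qquad
\mathcal BV=(\mathbb Su,\operatorname{div}u,\nabla\theta),
$$
$$
\mathcal T=\operatorname{diag}(\tau_1,\tau_2,\tau_3),\qquad
\Lambda=\operatorname{diag}(\theta/\eta,\ \theta/\zeta,\ \theta^2/\chi).
$$
Here $\mathbb Su$ is the trace-free symmetric part of $\nabla u$. For $d=1$ the variable $\Sigma$ is absent.

We call the system (R) when $\tau\in(0,1]^3$, and we write $|\tau|=\max\tau_i$. For $\tau=0$ it is the Navier–Stokes–Fourier system (NSF), in which $Z=-\Lambda^{-1}\mathcal BV$. Bars denote quantities attached to a reference solution of NSF.

The domain $\Omega$ is $\mathbb R^d$ or $\mathbb R\times\mathbb T^2$. On $\mathbb R\times\mathbb T^2$ the NSF solution is always assumed *planar*: it depends only on $(t,x_1)$, and $\bar u$ is parallel to the $x_1$-axis. It then solves one-dimensional NSF with $\zeta$ replaced by $\zeta+2\eta/3$. Solutions of (R) need not be planar.

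Fix $V_*=(\rho_*,0,\theta_*)\in\mathcal O$ and an integer $s>d/2+1$. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and set
$$
E=\|(V-V_*,\mathcal T^{1/2}Z)\|_{H^s}^2,\qquad \mathcal D=\|\nabla V\|_{H^{s-1}}^2+\|Z\|_{H^s}^2 .
$$
A *strong solution* on $[0,T)$ has $(V-V_*,\mathcal T^{1/2}Z)\in C([0,T);H^s)$ and $Z\in L^2_{\rm loc}([0,T);H^s)$. We use the classical local theory, see [15] for (R) and [12, 21] for NSF. It says that strong solutions exist locally, are unique, and can be continued as long as $E$ is bounded and $V$ stays in a compact subset of $\mathcal O$.

A strong solution is **regular** if it is global, $V$ takes values in a compact subset of $\mathcal O$, and $\sup_tE<\infty$. This definition involves no smallness and no decay.

### 1.2. Previous results

For fixed $\tau$, small solutions of (R) are global [5], while other smooth solutions form singularities [6]. Freistühler and Zhou [8] proved $(1+t)^{-3/4}$ decay for the *linearization* of (R) in $\mathbb R^3$, uniformly as a common factor $\epsilon^2$ of the $\tau_i$ tends to zero. They left open both the nonlinear problem and the relaxation limit.

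For related models, convergence on finite time intervals is due to Yong [22] and Hu–Racke [10, 11]. Global-in-time limits for small data were obtained by Peng [16] for isentropic flow, by Peng–Zhao [17, 18] in one dimension, and by Crin-Barat–Kawashima–Xu [3] when only the heat flux is relaxed.

The closest result is that of Chen, Wang, Zhang and Zhao [2], for an isentropic model with one relaxation time $\varepsilon$ and $d\ge2$. They construct global solutions that are $O(\varepsilon^\alpha)$-close in $H^s$ to a Navier–Stokes flow, and they prove decay estimates for the error. The flow need not be small. It is assumed to have data in $L^1\cap H^{s_1}$, with $s_1>d+[d/2]+11$, and to decay with its derivatives at the rates of the heat equation. They verify these assumptions for small data.

### 1.3. New results

**Theorem 1 (equivalence of global regularity).** *Let $\bar V$ be a regular solution of NSF and let $M>0$. There are $\varepsilon,C>0$, a compact set $K\subset\mathcal O$, and a nondecreasing function $\omega$ with $\omega(0+)=0$, with the following property. If*
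$$
\|(V_0-V_*,\mathcal T^{1/2}Z_0)\|_{H^s}\le M,\qquad \|V_0-\bar V_0\|+|\tau|\le\varepsilon,\tag{1.3}
$$
*then the strong solution of (R) with data $(V_0,Z_0)$ is global, $V$ takes values in $K$, and the following hold.*

*(a) $\sup_{t\ge0}E+\int_0^\infty\mathcal D\,dt\le C$.*

*(b) We have*
$$\sup_{t\ge0}\|V-\bar V\|\le\omega\big(\|V_0-\bar V_0\|+\|\mathcal TZ_0\|_{H^1}+|\tau|\big).$$
*On $\mathbb R^3$ one can take $\omega(\delta)=C\delta$.*

*(c) On $\mathbb R^d$, $E(t)\to0$ as $t\to\infty$. On $\mathbb R^3$, if also $\|(V_0-V_*,\mathcal T^{1/2}Z_0)\|_{L^1}\le M$, then*
$$\|(V-V_*,\mathcal T^{1/2}Z)(t)\|_{H^s}\le C(1+t)^{-3/4}.$$

*Conversely, let $\bar V_0$ be any NSF datum. Suppose that, along some sequence $\tau\to0$, (R) has global strong solutions with $V_0=\bar V_0$, with $V$ in a fixed compact subset of $\mathcal O$ and $\sup_tE$ uniformly bounded. Then the NSF solution with datum $\bar V_0$ is regular.*

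The ratios $\tau_i/\tau_j$ are unrestricted, and the initial stresses and heat flux may be as large as $\tau_i^{-1/2}$. Since $\|\mathcal TZ_0\|_{H^1}\le M|\tau|^{1/2}$, (a) and (b) give convergence in $L^\infty(0,\infty;H^{s'})$ for every $s'<s$ as $\|V_0-\bar V_0\|+|\tau|\to0$. On $\mathbb R^3$, for $V_0=\bar V_0$ and fixed $Z_0$, the error is $O(|\tau|)$ even if $Z_0\neq\bar Z_0$. This rate is optimal (§6.4). The special case $\bar V\equiv V_*$ already gives the nonlinear version of the decay theorem of [8].

**Theorem 2 (arbitrarily large data).** *Let $p=R\rho\theta$ and $e=c_v\theta$, with $R,c_v,\eta,\zeta,\chi$ positive constants. Let $\Omega=\mathbb R$ or $\mathbb R\times\mathbb T^2$. Then the conclusions of Theorem 1 hold for every planar datum $\bar V_0\in V_*+H^s$ with $\bar\rho_0,\bar\theta_0>0$.*

*In particular, let $(V_0-V_*,Z_0)\in H^2(\mathbb R)$ with $\rho_0,\theta_0>0$ be arbitrary. For all sufficiently small $|\tau|$, the solution of (R) is global and classical. As $\tau\to0$, $V$ converges to the NSF solution in $L^\infty(0,\infty;L^2\cap W^{1,\infty})$.*

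To my knowledge, this is the first global existence theorem, and the first global relaxation limit, for a fully hyperbolic Navier–Stokes–Fourier model with arbitrary large data.

The divergence form of (R) allows weak solutions. Let $U=(\rho,\rho u,\mathsf E)$ and $h(U)=-\rho\mathsf s$. For a function $g$ of $U$, write $g(U|\bar U)=g(U)-g(\bar U)-g'(\bar U)(U-\bar U)$. Set
$$\mathcal S=\int_\Omega h(U|U_*)+\tfrac12\rho Z\cdot\mathcal TZ\,dx .$$
An *entropy solution* on $[0,T)$ is a distributional solution of the Cauchy problem such that $V$ and $V_0$ take values in a compact subset of $\mathcal O$, $(V-V_*,Z)\in L^\infty_{\rm loc}([0,T);L^2)$, and
$$
\mathcal S(t_2)+\int_{t_1}^{t_2}\!\!\int_\Omega Z\cdot\Lambda Z\le\mathcal S(t_1)\tag{1.4}
$$
for $t_1=0$ and almost every $t_1>0$, and almost every $t_2>t_1$.

**Theorem 3 (solutions with shocks).** *Let $\bar V$ be a regular solution of NSF and let $K\subset\mathcal O$ be compact. There is a nondecreasing $\omega$ with $\omega(0+)=0$, linear if $\Omega=\mathbb R^3$, with the following property. For all $\tau\in(0,1]^3$ and $T\le\infty$, every entropy solution on $[0,T)$ with $V,V_0\in K$ satisfies*
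$$
\|V-\bar V\|_{L^\infty_tL^2_x}+\|Z-\bar Z\|_{L^2_tL^2_x}\le\omega\big(\|V_0-\bar V_0\|+\|\mathcal T^{1/2}(Z_0-\bar Z_0)\|+|\tau|\big).
$$

We do not assert that weak solutions exist after a singularity forms. On $\mathbb R^2$ and $\mathbb R^3$, regularity of a large NSF solution remains a hypothesis. The converse in Theorem 1 shows that this hypothesis is necessary.

### 1.4. Method

The proof has three parts: a large-amplitude energy inequality uniform in $\tau$ and in time (§3), a proof that every regular solution tends to equilibrium in $L^2$ (§4), and a relative entropy estimate that resolves the initial layer (§5).

The second part is delicate in one dimension, where Li and Liang [14] proved convergence in $L^p$ for $p>2$. We need the endpoint $p=2$, because that is the norm the entropy controls. We obtain it from an interaction functional in the spirit of Glimm and Bony [1], combined with truncated entropies.

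The cross terms in §3 follow Kawashima [12]. The relative entropy method is due to Dafermos [4] and DiPerna; see [13] for its use in diffusive relaxation. For the transfer of global regularity from a limit equation in kinetic theory, see [9].

## 2. Structure of the system

Compact sets $K\subset\mathcal O$ are always enlarged so as to be convex and to contain $V_*$. Put $P=Z_1+Z_2I$ and $D_t=\partial_t+u\cdot\nabla$. Write $\mathcal B=B_j\partial_j$ with constant matrices $B_j$, and let $\mathcal B^\dagger=B_j^T\partial_j$. Thus $\mathcal B^\dagger Z=(0,\operatorname{div}P,\operatorname{div}Z_3)$. Korn's inequality gives $\|\mathcal BV\|\ge c\|\nabla(u,\theta)\|$.

**Normal form.** By the Gibbs relation, the temperature equation is
$$\rho e_\theta D_t\theta+\theta(p_\theta I+P):\nabla u+\operatorname{div}(\theta^2Z_3)=0.$$
Multiply the equations for $\rho,u,\theta$ by $p_\rho/(\rho\theta)$, $1/\theta$, $1/\theta^2$ respectively. Strong solutions then satisfy
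$$
A_0D_tV+A_j\partial_jV+\mathcal B^\dagger Z=0,\qquad \rho\mathcal TD_tZ+\mathcal BV+\Lambda Z=0,\tag{2.1}
$$
where
$$
A_0=\operatorname{diag}\Big(\frac{p_\rho}{\rho\theta},\frac\rho\theta I,\frac{\rho e_\theta}{\theta^2}\Big),\qquad
\xi_jA_j=\frac1\theta\begin{pmatrix}0&p_\rho\xi^T&0\\ p_\rho\xi&0&(p_\theta I+P)\xi\\0&\xi^T(p_\theta I+P)&2Z_3\cdot\xi\end{pmatrix}.
$$
The matrix $A_0>0$ depends only on $V$. The $A_j$ are symmetric and affine in $Z$.

**Entropy.** Write (1.1) as
$$
\partial_tU+\partial_j\big(f_j(U)+J_j\big)=0,\qquad J_j=\Theta_j(V)Z=\big(0,\ \theta P\mathbf e_j,\ \theta u\cdot P\mathbf e_j+\theta^2Z_3\cdot\mathbf e_j\big),\tag{2.2}
$$
where $f_j$ is the Euler flux. As usual, $h''>0$, the matrices $h''f_j'$ are symmetric, and
$$\Upsilon(V):=h'(U)=\theta^{-1}\big(e+p/\rho-\theta\mathsf s-|u|^2/2,\ u,\ -1\big).$$
Direct multiplication gives, for all vectors $a$,
$$
\Upsilon'(V)a\cdot\Theta_j(V)Z=Z\cdot B_ja.\tag{2.3}
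$$
The right side does not depend on $V$. Differentiating in $V$ and using the symmetry of $\Upsilon''$, we get
$$
\Upsilon'a\cdot\Theta_j'[b]Z=\Upsilon'b\cdot\Theta_j'[a]Z.\tag{2.4}
$$
By (2.2) and (2.3), strong solutions satisfy $\frac d{dt}\int h(U|U_*)=\int Z\cdot\mathcal BV$. Hence (1.4) holds for them with equality, also when $\tau=0$.

Finally,
$$
h(U|\bar U)\simeq|V-\bar V|^2\qquad(V,\bar V\in K).\tag{2.5}
$$
Indeed, with $\Psi=\rho(e-\bar\theta\mathsf s)$,
$$\bar\theta h(U|\bar U)=\tfrac12\rho|u-\bar u|^2+\Psi(\rho,\theta)-\Psi(\bar\rho,\bar\theta)-\Psi_\rho(\bar\rho,\bar\theta)(\rho-\bar\rho),$$
and we have $\Psi_\theta=\rho e_\theta(1-\bar\theta/\theta)$ and $\Psi_{\rho\rho}(\cdot,\bar\theta)=p_\rho/\rho>0$.

## 3. A uniform energy inequality at large amplitude

Set $v_k=\|\nabla^k(V-V_*)\|$, $z_k=\|\nabla^kZ\|$ and $y_k=\|\mathcal T^{1/2}\nabla^kZ\|\le z_k$. Define
$$
E_n=\sum_{k=n}^s(v_k^2+y_k^2),\qquad \mathcal D_n=\sum_{k=n+1}^sv_k^2+\sum_{k=n}^sz_k^2,\qquad m=\|\nabla V\|_\infty+\|Z\|_{W^{1,\infty}}.
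$$
Then $E_0=E$, $\mathcal D_0=\mathcal D$, $E_{n+1}\le\mathcal D_n$, $E\le v_0^2+\mathcal D$ and $m^2\le C\mathcal D$.

**Proposition 4.** *Let $\tau\in(0,1]^3$ or $\tau=0$. Consider a strong solution on $[0,T)$ with $V\in K$ and $\|\nabla V\|_\infty\le b$. There are functionals $\mathcal L_n\simeq E_n$ such that*
$$
\mathcal L_0'+c\mathcal D\le C(m+m^2)E_1,\tag{3.1}
$$
$$
\mathcal L_n'+c\mathcal D_n\le C(m+m^2)E_n+Cm^2z_{n-1}^2\qquad(1\le n<s).\tag{3.2}
$$
*There is also $m_0>0$ such that, with $\mathcal A(t)=\int_0^tm^2\mathbf 1_{\{m>m_0\}}\,dt'$,*
$$
E(t_2)+\int_{t_1}^{t_2}\mathcal D\le Ce^{C\mathcal A(t_2)}E(t_1)\qquad(0\le t_1\le t_2<T).\tag{3.3}
$$
*The constants depend on $K$, $b$ and $s$, but not on $\tau$, $T$ or the solution.*

*Proof.* The top-order computations below are justified in the usual way by Friedrichs mollification in $x$.

**Step 1: commutators.** Let $|\alpha|=k\le s$, $V^\alpha=\partial^\alpha(V-V_*)$ and $Z^\alpha=\partial^\alpha Z$. Applying $A_0\partial^\alpha A_0^{-1}$ and $\rho\,\partial^\alpha\rho^{-1}$ to the two equations (2.1) gives
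$$
A_0D_tV^\alpha+A_j\partial_jV^\alpha+\mathcal B^\dagger Z^\alpha=F^\alpha,\qquad
\rho\mathcal TD_tZ^\alpha+\mathcal BV^\alpha+\Lambda Z^\alpha=G^\alpha,\tag{3.4}
$$
where
$$
\begin{aligned}
F^\alpha&=-A_0\big([\partial^\alpha,u_jI+A_0^{-1}A_j]\partial_jV+[\partial^\alpha,A_0^{-1}]\mathcal B^\dagger Z\big),\\
G^\alpha&=-\rho\big(\mathcal T[\partial^\alpha,u_j]\partial_jZ+[\partial^\alpha,\rho^{-1}]\mathcal BV+[\partial^\alpha,\rho^{-1}\Lambda]Z\big).
\end{aligned}
$$
Both vanish for $k=0$. For $k\ge1$ we use Moser's product and composition estimates [15], and
$$\|[\partial^\alpha,f]g\|\le C\big(\|\nabla f\|_\infty\|\nabla^{k-1}g\|+\|g\|_\infty\|\nabla^kf\|\big).$$
Put $\beta=\|\nabla V\|_\infty\le\min(b,m)$. The function $f=u_jI+A_0^{-1}A_j$ is affine in $Z$, so $\|\nabla f\|_\infty\le Cm$ and $\|\nabla^kf\|\le C((1+m)v_k+z_k)$. Therefore
$$
\|F^\alpha\|\le C(mv_k+\beta z_k),\qquad \|G^\alpha\|\le C\big(m(v_k+y_k)+\beta z_{k-1}\big).
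$$
Define $\varrho_0=0$, and $\varrho_k=m^2(v_k^2+y_k^2)+\beta^2z_{k-1}^2$ for $k\ge1$.

**Step 2: dissipation of $Z$.** Let $\mathcal E_0=\mathcal S$ and, for $k\ge1$,
$$\mathcal E_k=\sum_{|\alpha|=k}\int V^\alpha\cdot A_0V^\alpha+\rho Z^\alpha\cdot\mathcal TZ^\alpha.$$
Then $\mathcal E_k\simeq v_k^2+y_k^2$. Test (3.4) with $(V^\alpha,Z^\alpha)$. The terms containing $\mathcal B$ and $\mathcal B^\dagger$ cancel, and $|\partial_tA_0+\partial_j(u_jA_0+A_j)|\le Cm$. With the entropy identity for $k=0$, this gives
$$
\mathcal E_0'+cz_0^2\le0,\qquad \mathcal E_k'+cz_k^2\le C(mv_k^2+\varrho_k)\quad(1\le k\le s).\tag{3.5}
$$

**Step 3: dissipation of $\nabla V$.** Let $|\alpha|=k<s$, and set
$$\mathcal R_k=z_k^2+z_{k+1}^2+\|Z\|_\infty^2v_{k+1}^2+\varrho_k .$$
For $I_\alpha=\int\rho\mathcal TZ^\alpha\cdot\mathcal BV^\alpha$, (3.4) gives
$$
\begin{aligned}
I_\alpha'+\|\mathcal BV^\alpha\|^2={}&\int(G^\alpha-\Lambda Z^\alpha)\cdot\mathcal BV^\alpha-\int\mathcal B^\dagger(\rho\mathcal TZ^\alpha)\cdot D_tV^\alpha\\
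&+\int\rho\mathcal TZ^\alpha\cdot[D_t,\mathcal B]V^\alpha .
\end{aligned}
$$
Here $\|\mathcal B^\dagger(\rho\mathcal TZ^\alpha)\|\le C(z_k+z_{k+1})$, $\|D_tV^\alpha\|\le C(v_{k+1}+\mathcal R_k^{1/2})$ and $\|[D_t,\mathcal B]V^\alpha\|\le Cv_{k+1}$. By Korn's inequality,
$$I_\alpha'+c\|\nabla(u^\alpha,\theta^\alpha)\|^2\le Cv_{k+1}\mathcal R_k^{1/2}+C\mathcal R_k.$$

Next let $\tilde I_\alpha=\int u^\alpha\cdot\nabla\rho^\alpha$, so that $\tilde I_\alpha'=\int\partial_tu^\alpha\cdot\nabla\rho^\alpha-\partial_t\rho^\alpha\operatorname{div}u^\alpha$. By (3.4),
$$
\|\partial_tu^\alpha+\rho^{-1}p_\rho\nabla\rho^\alpha\|\le C\big(\|\nabla(u^\alpha,\theta^\alpha)\|+\mathcal R_k^{1/2}\big),\qquad
\|\partial_t\rho^\alpha\|\le C\big(\|\nabla V^\alpha\|+\mathcal R_k^{1/2}\big).
$$
Hence $\tilde I_\alpha'+c\|\nabla\rho^\alpha\|^2\le C\|\nabla(u^\alpha,\theta^\alpha)\|^2+C\mathcal R_k$.

For a small fixed $\kappa>0$, the sum $\mathcal I_k=\sum_{|\alpha|=k}(I_\alpha+\kappa\tilde I_\alpha)$ therefore satisfies
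$$
\mathcal I_k'+cv_{k+1}^2\le C\mathcal R_k,\qquad|\mathcal I_k|\le C(v_k+y_k)v_{k+1}.\tag{3.6}
$$

**Step 4: summation.** Set
$$\mathcal L_n=\sum_{k=n}^s\mu^k\mathcal E_k+\nu\sum_{k=n}^{s-1}\mathcal I_k .$$
Choose $\mu$ so small that, for $k>n$, the term $C\mu^kb^2z_{k-1}^2$ from (3.5) is absorbed by the dissipation at level $k-1$. Then choose $\nu\ll\mu^s$. This gives $\mathcal L_n\simeq E_n$, (3.1) and (3.2).

Since $E_1\le\min(E,\mathcal D)$, the right side of (3.1) is absorbed on the left when $m\le m_0$, for $m_0$ small. When $m>m_0$ it is at most $Cm^2\mathcal L_0$. Thus
$$
\mathcal L_0'+c\mathcal D\le C\mathcal A'\mathcal L_0,\tag{3.7}
$$
and (3.3) follows from Gronwall's lemma. ∎

## 4. Regular solutions tend to equilibrium

The following lemma handles dimension one. It requires no smallness in $L^2$ and no bound in $L^1$.

**Lemma 5.** *Let $A(w)$ be a smooth matrix function with $A(0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, where $\lambda_1<\dots<\lambda_n$. Let $w\in C([0,\infty);H^1(\mathbb R))$ and $J\in L^2_{\rm loc}([0,\infty);H^1(\mathbb R))$ satisfy*
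$$w_t+A(w)w_x+J_x=0 .$$
*Suppose that $\sup_t\|w\|<\infty$, that $\|w(t)\|_\infty\to0$, and that $w_x,J\in L^2((0,\infty)\times\mathbb R)$. Then $\|w(t)\|\to0$.*

*Proof.* After a time translation, $\|w\|_\infty$ is as small as we wish. Put $\pi=(\sum_{i<j}w_i^2w_j^2)^{1/2}$. There is no summation convention in this proof.

**Step 1: approximate entropies.** Let $\phi\in C^2(\mathbb R)$ satisfy $\phi(0)=\phi'(0)=0$ and $|\phi''|\le2$. Put $g_{ik}(y)=\phi'(y)A_{ik}(y\mathbf e_i)$. Multiplying the $i$-th equation by $\phi'(w_i)$ gives
$$
\partial_t\phi(w_i)+\partial_x\psi_i=r_i,\tag{4.1}
$$
where
$$
\begin{aligned}
\psi_i={}&\int_0^{w_i}g_{ii}(y)\,dy+\sum_{k\ne i}g_{ik}(w_i)w_k+\phi'(w_i)J_i,\\
r_i={}&-\sum_k\phi'(w_i)\big[A_{ik}(w)-A_{ik}(w_i\mathbf e_i)\big]\partial_xw_k+\Big(\sum_{k\ne i}g_{ik}'(w_i)w_k+\phi''(w_i)J_i\Big)\partial_xw_i .
\end{aligned}
$$
The square bracket is $O(\sum_{j\ne i}|w_j|)$. For $k\ne i$ we have $A_{ik}(0)=0$, so $|g_{ik}'(y)|\le C|y|$. Consequently
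$$
|r_i|\le r_*:=C(\pi+|J|)|w_x|,\tag{4.2}
$$
with $C$ independent of $\phi$.

**Step 2: the total interaction is finite.** Take $\phi(y)=y^2$. Then $\psi_i=(\lambda_i+O(|w|))w_i^2+2w_iJ_i$. The functional
$$Q(t)=\sum_{i<j}\iint_{x<y}w_j(t,x)^2\,w_i(t,y)^2\,dx\,dy$$
satisfies $0\le Q\le\|w\|^4$. By (4.1),
$$Q'\le\sum_{i<j}\int\big(w_j^2\psi_i-w_i^2\psi_j\big)\,dx+C\|w\|^2\|r_*\|_{L^1}.$$
The integrand equals $(\lambda_i-\lambda_j+O(|w|))w_i^2w_j^2+O(|w|\pi|J|)$. Since $\|w\|_\infty$ is small and $\|w\|$ is bounded,
$$Q'+c\|\pi\|^2\le C\|\pi\|\|J\|+C(\|\pi\|+\|J\|)\|w_x\| .$$
Young's inequality and integration in time give $\pi\in L^2_{t,x}$. Hence $r_*\in L^1_{t,x}$.

**Step 3: truncation.** For $\kappa>0$ take $\phi_\kappa(y)=2\kappa(\sqrt{\kappa^2+y^2}-\kappa)$. It is admissible in Step 1. Moreover $0\le\phi_\kappa(y)\le\min(y^2,2\kappa|y|)$, and $\phi_\kappa(y)\ge y^2/2$ for $|y|\le\kappa$. Since $\|w(t)\|_\infty\to0$, (4.1) and (4.2) give, for every $t_0$,
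$$
\tfrac12\limsup_{t\to\infty}\|w_i(t)\|^2\le\int\phi_\kappa(w_i(t_0))\,dx+\int_{t_0}^\infty\!\!\int r_* .
$$
Let $\kappa\to0$, using dominated convergence, and then let $t_0\to\infty$. ∎

**Proposition 6.** *Every regular solution of (R) or NSF on $\mathbb R^d$ satisfies $\int_0^\infty\mathcal D<\infty$ and $E(t)\to0$. For NSF on $\mathbb R^3$, also $\int_0^\infty m<\infty$.*

The first two conclusions also hold for planar NSF solutions on $\mathbb R\times\mathbb T^2$, by the case $d=1$.

*Proof.* **Step 1: finite dissipation.** The entropy identity gives $\int_0^\infty z_0^2<\infty$. For every $\epsilon>0$, (3.6) with $k=0$ and interpolation give
$$\int_0^tv_1^2\le C+C\int_0^t(z_1^2+\|Z\|_\infty^2)\le C_\epsilon+\epsilon\int_0^t\mathcal D .$$
Since $s>d/2+1$, we also have $m^2\le\epsilon\mathcal D+C_\epsilon(z_0^2+v_1^2)$. Together these give $\int_0^tm^2\le C_\epsilon+\epsilon\int_0^t\mathcal D$ for every $\epsilon>0$.

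On the other hand $E_1\le\min(C,\mathcal D)$, so (3.1) and Young's inequality give $\int_0^t\mathcal D\le C+C\int_0^tm^2$. Thus $\int_0^\infty\mathcal D<\infty$, and $\mathcal A(\infty)<\infty$.

Both $v_1^2$ and $|(v_1^2)'|\le Cv_2\|\partial_tV\|\le C\mathcal D$ are integrable, so $v_1\to0$. If we show that $v_0\to0$, then $\liminf E=0$, and (3.3) gives $E\to0$.

**Step 2: $v_0\to0$ for $d=1$.** We have $\|V-V_*\|_\infty^2\le Cv_0v_1\to0$. The matrix $f'(U_*)$ has the three distinct eigenvalues $0,\pm c_*$, where $c_*^2=p_\rho+\theta p_\theta^2/(\rho^2e_\theta)$ at $V_*$. Apply Lemma 5 to (2.2), with $w$ the coordinates of $U-U_*$ in an eigenbasis.

**Step 3: $v_0\to0$ for $d=2,3$.** The function $\tilde U=U-U_*$ solves
$$\partial_t\tilde U+f_j'(U_*)\partial_j\tilde U+\partial_jN_j=0,\qquad N_j=f_j(U|U_*)+J_j .$$
Since $\|\tilde U\|_{L^4}^2\le Cv_0^{2-d/2}v_1^{d/2}\le Cv_1$, we have $N_j\in L^2_{t,x}$. Let $\mathbb P_\kappa$ be the projection onto frequencies $|\xi|\le\kappa$. The energy estimate with the symmetrizer $h''(U_*)$ gives
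$$\sup_t\|\mathbb P_\kappa\tilde U\|^2\le C\|\mathbb P_\kappa\tilde U(0)\|^2+C\|N\|_{L^2_{t,x}}\|\mathbb P_\kappa\nabla\tilde U\|_{L^2_{t,x}} .$$
The right side tends to zero as $\kappa\to0$, because $\nabla\tilde U\in L^2_{t,x}$. For fixed $\kappa$, $\|(1-\mathbb P_\kappa)\tilde U\|\le Cv_1/\kappa\to0$ as $t\to\infty$. Hence $v_0\to0$.

**Step 4: NSF on $\mathbb R^3$.** Now $Z=-\Lambda^{-1}\mathcal BV$. Thus $z_0\le Cv_1$, and $z_1\le C(v_2+\|\nabla V\|_{L^4}^2)\le Cv_2$ by the Gagliardo–Nirenberg inequality. So (3.1) and (3.2) become
$$\mathcal L_n'+c\mathcal D_n\le C(m+m^2)\mathcal L_n\qquad(n=0,1,2).$$
Take $t_0$ so large that $\int_{t_0}^\infty m^2\le1$, and put $\varpi=1+t-t_0$. Suppose that $\int_{t_0}^{t_1}m\le1$. Multiply the $n$-th inequality by $\varpi^n$, and use $\mathcal L_n\le C\mathcal D_{n-1}$ for $n=1,2$. Gronwall's lemma gives, successively,
$$\int_{t_0}^{t_1}\varpi^n\mathcal D_n\le CE(t_0)\qquad(n=0,1,2).$$
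Agmon's inequality gives $m\le C(v_2v_3+z_2z_3)^{1/2}\le C(\mathcal D_1\mathcal D_2)^{1/4}$. Therefore
$$
\int_{t_0}^{t_1}m\le C\Big(\int\varpi\mathcal D_1\Big)^{1/4}\Big(\int\varpi^2\mathcal D_2\Big)^{1/4}\Big(\int\varpi^{-3/2}\Big)^{1/2}\le CE(t_0)^{1/2}.
$$
For large $t_0$ this is at most $1/2$. By continuity in $t_1$, $\int_{t_0}^\infty m\le1/2$. ∎

## 5. Relative entropy with an initial layer

Let $\bar V$ be a strong NSF solution on $[0,T)$, $T\le\infty$, with values in $K$ and with $\bar E$ bounded. Define the layer $\Gamma=\Gamma[\ell]$ by the ordinary differential equation
$$\bar\rho\,\mathcal T\partial_t\Gamma+\Lambda(\bar V)\Gamma=0,\qquad\Gamma(0)=\ell .$$
Its three components are $\Gamma_i=e^{-\varphi_i}\ell_i$, where $\varphi_i\ge ct/\tau_i$ and $\|\nabla\varphi_i\|_{H^{s-1}}\le Ct/\tau_i$. The Sobolev product estimates give
$$
\|\Gamma_i(t)\|_{\mathcal X}\le Ce^{-ct/\tau_i}\|\ell_i\|_{\mathcal X}\qquad\text{for }\mathcal X=L^\infty\text{ or }H^k,\ 0\le k\le s.\tag{5.1}
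$$

**Proposition 7.** *Let $(V,Z)$ be an entropy solution of (R) on $[0,T)$ with $V,V_0\in K$. Let $\ell\in H^1\cap L^\infty$, and assume that $\sup\bar E+\int_0^T\bar{\mathcal D}+\|\mathcal T^{1/2}\ell\|_\infty\le M_1$. Put*
$$W=V-\bar V,\qquad X=Z-\bar Z-\Gamma[\ell],\qquad
\operatorname{Err}=\|(W,\mathcal T^{1/2}X)\|_{L^\infty_tL^2_x}+\|X\|_{L^2_tL^2_x},$$
$$\delta=\|V_0-\bar V_0\|+\|\mathcal T^{1/2}(Z_0-\bar Z_0-\ell)\|+\|\mathcal T\ell\|_{H^1}+|\tau| .$$
*Then, with $C=C(K,M_1)$,*
$$
\operatorname{Err}\le C\delta\exp\Big(C\int_0^T\bar m\Big).\tag{5.2}
$$
*If $\bar V$ is the restriction of a regular solution, then $\operatorname{Err}\le\omega(\delta)$. Here $\omega$ is nondecreasing, depends only on that solution, $K$ and $M_1$, satisfies $\omega(0+)=0$, and is linear on $\mathbb R^3$.*

Theorem 3 is the case $\ell=0$.

*Proof.* Put $Y=\bar Z+\Gamma$, so that $X=Z-Y$, and let
$$H=\int h(U|\bar U)+\tfrac12\rho X\cdot\mathcal TX\simeq\|(W,\mathcal T^{1/2}X)\|^2.$$
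Then $H=\mathcal S+H_1+H_2$, where
$$
H_1=-\int\big[h(\bar U|U_*)+(\bar\Upsilon-\Upsilon(V_*))\cdot(U-\bar U)\big],\qquad
H_2=\int\big[\tfrac12\rho Y\cdot\mathcal TY-\rho Z\cdot\mathcal TY\big] .
$$
From (2.1) with $\tau=0$ we get
$$|\bar Z|\le C|\nabla\bar V|\le C,\qquad \|\partial_t\bar Z\|\le C\|\partial_t\bar V\|_{H^1}\le C\bar{\mathcal D}^{1/2}.$$
Thus $\bar\Upsilon-\Upsilon(V_*)$ and $Y$ belong to $H^1_{t,x}$ on bounded time intervals, and $Y\cdot\mathcal TY$ belongs to $W^{1,1}_{t,x}$. They are admissible test functions in (2.2), (1.2) and the continuity equation, respectively. The relations below are understood in integrated form, from $0$ to almost every $t$.

**Step 1: the conservation laws.** The symmetry of $h''f_j'$ gives
$$\partial_t\bar\Upsilon=-f_j'(\bar U)^T\partial_j\bar\Upsilon-h''(\bar U)\partial_j\bar J_j.$$
Using also $\frac d{dt}\int h(\bar U|U_*)=\int\partial_j\bar\Upsilon\cdot\bar J_j$, we find
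$$
H_1'=\int-\partial_j\bar\Upsilon\cdot f_j(U|\bar U)+h''(\bar U)(U-\bar U)\cdot\partial_j\bar J_j-\partial_j\bar\Upsilon\cdot\Theta_j(V)Z .
$$
The first term is $O(\bar m|W|^2)$. In the other two we use (2.3) and $h''(\bar U)(U-\bar U)=\Upsilon'W+O(|W|^2)$. With $\Upsilon'$ and $\Theta_j'$ evaluated at $\bar V$,
$$
\begin{aligned}
h''(\bar U)(U-\bar U)\cdot\partial_j\bar J_j&=W\cdot\mathcal B^\dagger\bar Z+\Upsilon'W\cdot\Theta_j'[\partial_j\bar V]\bar Z+O(\bar m|W|^2),\\
\partial_j\bar\Upsilon\cdot\Theta_j(V)Z&=Z\cdot\mathcal B\bar V+\Upsilon'\partial_j\bar V\cdot\Theta_j'[W]\bar Z+O\big(\bar m|W|^2+|\nabla\bar V||W||Z-\bar Z|\big).
\end{aligned}
$$
The two middle terms are equal by (2.4), so they cancel. Hence
$$
H_1'=\int W\cdot\mathcal B^\dagger\bar Z-Z\cdot\mathcal B\bar V+R_1,\qquad|R_1|\le C\bar m|W|^2+C|\nabla\bar V||W|(|X|+|\Gamma|).
$$

**Step 2: the relaxation equations.** By (1.2) and the continuity equation,
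$$H_2'=\int-\rho X\cdot\mathcal TD_tY+Y\cdot\Lambda(V)Z+Y\cdot\mathcal B\bar V-W\cdot\mathcal B^\dagger Y .$$
Adding Step 1 and (1.4) gives
$$
H'+\int X\cdot\Lambda(V)X\le\int-X\cdot r-W\cdot\mathcal B^\dagger\Gamma+R_1,
$$
where $r=\rho\mathcal TD_tY+\Lambda(V)Y+\mathcal B\bar V$. The equations for $\bar Z$ and $\Gamma$ give
$$
r=\rho\mathcal TD_t\bar Z+\rho\mathcal T(u\cdot\nabla)\Gamma+(\Lambda-\bar\Lambda)\bar Z+\big(\Lambda-(\rho/\bar\rho)\bar\Lambda\big)\Gamma .
$$
The last two terms are $O(|W|(|\bar Z|+|\Gamma|))$. By Young's inequality,
$$
H'+c\|X\|^2\le C(\bar m+\|\Gamma\|_\infty^2)H+C\|\Gamma\|_{H^1}H^{1/2}+C|\tau|^2\bar{\mathcal D}+C\|\mathcal T\Gamma\|_{H^1}^2 .
$$
By (5.1),
$$\int_0^T\|\Gamma\|_\infty^2\le C,\qquad\int_0^T\|\Gamma\|_{H^1}\le C\delta,\qquad\int_0^T\|\mathcal T\Gamma\|_{H^1}^2\le C\delta^2 .$$
Also $H(0)\le C\delta^2$ and $H^{1/2}\le\delta+H/\delta$. Gronwall's lemma now proves (5.2).

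**Step 3: uniformity in time.** Let $\bar V$ be regular. On $\mathbb R^3$, Proposition 6 and (5.2) give $\operatorname{Err}\le C\delta$.

In the other cases put $a(T_1)^2=\sup_{t\ge T_1}\bar E+\int_{T_1}^\infty\bar{\mathcal D}$ for $T_1\ge1$. By Proposition 6, $a(T_1)\to0$ as $T_1\to\infty$. Up to time $T_1+1$, (5.2) bounds the error by $C(T_1)\delta$.

Suppose that $T>T_1+1$. By (5.1),
$$\sup_{t\ge1}\|\mathcal T^{1/2}\Gamma\|^2+\int_1^\infty\|\Gamma\|^2\le C\|\mathcal T\ell\|^2\le C\delta^2.$$
Hence $\mathcal S(t_1)\le C(T_1)\delta^2+Ca(T_1)^2$ for almost every $t_1\in(T_1,T_1+1)$. By (1.4), a bound of the same form holds for $\|(V-V_*,\mathcal T^{1/2}Z)\|^2$ at almost all later times, and for $\int_{t_1}^T\|Z\|^2$. The triangle inequality gives $\operatorname{Err}\le C(T_1)\delta+Ca(T_1)$. Define $\omega(\delta)$ as the infimum of the right side over $T_1\ge1$. ∎

## 6. Proof of Theorem 1

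### 6.1. Global existence and convergence

Since $s>d/2+1$, there is $\gamma\in(0,1)$ such that
$$
\|f\|_{W^{1,\infty}}\le C\|f\|^{1-\gamma}\|f\|_{H^s}^\gamma,\qquad\|\nabla f\|_\infty\le C\|f\|^{1-\gamma}\|\nabla f\|_{H^{s-1}}^\gamma.\tag{6.1}
$$
Choose $r_0\in(0,1)$ and a compact $K\subset\mathcal O$ containing the $r_0$-neighbourhood of the range of $\bar V$. Put $b=1+\sup_t\|\nabla\bar V\|_\infty$. This fixes $m_0$ and the constants of Proposition 4.

Let $Y^\sharp=\bar Z+\Gamma[Z_0]$ and $m^\sharp=\|\nabla\bar V\|_\infty+\|Y^\sharp\|_{W^{1,\infty}}$. By Proposition 6, (5.1) and (1.3),
$$\int_0^\infty\|Y^\sharp\|_{H^s}^2+(m^\sharp)^2\,dt\le A_*,$$
where $A_*$ depends only on $\bar V$ and $M$.

Let $W=V-\bar V$. Consider any interval $[0,T]$ on which the strong solution exists and
$$
\sup_{[0,T]}\|W\|_{W^{1,\infty}}\le r_0,\qquad\mathcal A(T)\le9A_*+1.\tag{6.2}
$$
For small $\varepsilon$, both inequalities are strict at $T=0$, by (6.1). Under (6.2), (3.3) gives
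$$
\sup_{[0,T]}E+\int_0^T\mathcal D\le C_1(\bar V,M).\tag{6.3}
$$

Below, $o(1)$ denotes quantities that tend to zero with $\varepsilon$, uniformly in $T$ and in all data and $\tau$ satisfying (1.3). Apply Proposition 7 with $\ell=Z_0-\bar Z_0$. Then $\|\mathcal T^{1/2}\ell\|_\infty\le C$, and
$$
\delta\le C\big(\|V_0-\bar V_0\|+\|\mathcal TZ_0\|_{H^1}+|\tau|\big)\le C\varepsilon^{1/2}.\tag{6.4}
$$
Since $\|\Gamma[\bar Z_0]\|_{L^2_{t,x}}\le C|\tau|^{1/2}$, we obtain
$$\sup_{[0,T]}\|W\|+\|Z-Y^\sharp\|_{L^2_{t,x}}=o(1).$$
Combining this with (6.1), (6.3) and Hölder's inequality in time gives
$$
\sup_{[0,T]}\|W\|_{W^{1,\infty}}+\int_0^T\|\nabla W\|_\infty^{2/\gamma}+\int_0^T\|Z-Y^\sharp\|_{W^{1,\infty}}^2=o(1).
$$

At each time, $m\le3\max\{m^\sharp,\ \|Z-Y^\sharp\|_{W^{1,\infty}},\ \|\nabla W\|_\infty\}$. If $m>m_0$ and the third entry is the largest, then $\|\nabla W\|_\infty>m_0/3$, and so $m^2\le C\|\nabla W\|_\infty^{2/\gamma}$. Therefore
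$$m^2\mathbf 1_{\{m>m_0\}}\le9(m^\sharp)^2+9\|Z-Y^\sharp\|_{W^{1,\infty}}^2+C\|\nabla W\|_\infty^{2/\gamma}.$$
It follows that $\mathcal A(T)\le9A_*+o(1)$.

For small $\varepsilon$, both inequalities in (6.2) are thus strictly improved. By continuity they hold throughout the lifespan, and by (6.3) the solution is global. This proves (a). Proposition 7 and (6.4) give (b).

### 6.2. Decay

The solution just constructed is regular, so on $\mathbb R^d$ Proposition 6 gives $E\to0$.

Now let $\Omega=\mathbb R^3$ and assume the $L^1$ bound. We use Fourier splitting [20]. Multiply the equations (2.1) by $A_0(V_*)A_0^{-1}$ and $\rho_*/\rho$. This gives
$$
A_0(V_*)\partial_tV+A_j(V_*,0)\partial_jV+\mathcal B^\dagger Z=F,\qquad\rho_*\mathcal T\partial_tZ+\mathcal BV+\Lambda(V_*)Z=G,
$$
where
$$|F|+|G|\le C|V-V_*|(|\nabla V|+|Z|+|\nabla Z|)+C|Z||\nabla V| .$$
Thus $\|(F,G)\|_{L^1}\le Cg$ with $g=(E\mathcal D)^{1/2}$, and $\int_0^\infty g^2\le C$.

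Let $\hat V$ and $\hat Z$ be the Fourier transforms of $V-V_*$ and $Z$, and put
$$\mathfrak e=\langle A_0(V_*)\hat V,\hat V\rangle+\rho_*\langle\mathcal T\hat Z,\hat Z\rangle.$$
At each frequency, $\mathfrak e'+c|\hat Z|^2\le Cg(|\hat V|+|\hat Z|)$. Hence $\mathfrak e'\le Cg\,\mathfrak e^{1/2}+Cg^2$. For every finite $T$ we get
$$
N:=1+\sup_{t\le T}\|\hat V(t)\|_{L^\infty_\xi}\le C+C\int_0^Tg<\infty.\tag{6.5}
$$

Splitting frequencies at $|\xi|=(v_1/N)^{2/5}$ gives $v_0^2\le CN^{4/5}v_1^{6/5}$. Since $E\le\min(C,v_0^2+\mathcal D)$, it follows that $E^{5/3}\le CN^{4/3}\mathcal D$.

By (3.7) and (6.2), the functional $\mathcal F=e^{-C\mathcal A}\mathcal L_0\simeq E$ satisfies $\mathcal F'+cN^{-4/3}\mathcal F^{5/3}\le0$. Therefore
$$
E(t)\le CN^2(1+t)^{-3/2}\qquad(t\le T).\tag{6.6}
$$
Interpolating with $E\le C$ gives $E\le CN^{4/5}(1+t)^{-3/5}$.

Put $t_j=2^j-1$. For $t_j\le T$, (3.3) shows that the integral of $g$ over $[t_j,t_{j+1}]$ is at most
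$$C2^{j/2}E(t_j)\le CN^{4/5}2^{-j/10}.$$
So (6.5) gives $N\le C+CN^{4/5}$. Thus $N$ is bounded independently of $T$ and $\tau$, and (6.6) proves (c).

### 6.3. The converse

Let $\bar V$ be the strong NSF solution on its maximal interval $[0,T^*)$. For $T<T^*$, (5.2) with $\ell=Z_0-\bar Z_0$ shows that $V-\bar V\to0$ in $C([0,T];L^2)$ along the given sequence.

Hence $\bar V$ takes values in the given compact set. By weak lower semicontinuity it obeys the given $H^s$ bound. Neither bound depends on $T$, so $T^*=\infty$ and $\bar V$ is regular. This completes the proof of Theorem 1. ∎

**Remark.** If $E(0)$ is small, no smallness of $\tau$ is needed for (a) and (c). Indeed $\mathcal A\le C\int\mathcal D$, so (3.3) and a continuity argument give (a) uniformly for $\tau\in(0,1]^3$ and for $\tau=0$. Then §6.2 applies unchanged.

### 6.4. The rate $O(|\tau|)$ is optimal

Take $\Omega=\mathbb R^3$, constant $\eta$ and $\zeta$, and $\tau_1=\tau_2=\tau_3=\tau$. Let $V_0=\bar V_0=(\rho_*,aw,\theta_*)$ and $Z_0=\bar Z_0$, where $0\ne w\in C_c^\infty$ is divergence-free and $a>0$ is small. Then $\bar V$ is regular, and it is smooth up to $t=0$.

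Suppose that $\sup_t\|V-\bar V\|=o(\tau)$ along a sequence $\tau\to0$. The momentum equations give $\operatorname{div}(\Pi-\bar\Pi)=o(\tau)$ in distributions. With $\Xi=\eta Z_1+\zeta Z_2I$, (1.2) gives
$$\Pi-\bar\Pi=-\tau\big[\partial_t(\rho\Xi)+\partial_j(\rho u_j\Xi)\big]+o(\tau).$$
By Theorem 3, $Z\to\bar Z$ in $L^2_{t,x}$. Hence $\operatorname{div}\big(\bar\rho(\partial_t+\bar u\cdot\nabla)\bar\Xi\big)\equiv0$.

But $\bar\Xi=-(\eta^2\mathbb S\bar u+\zeta^2\operatorname{div}\bar u\,I)/\bar\theta$ and $\partial_t\bar u(0)=a\eta\Delta w/(2\rho_*)+O(a^2)$. So at $t=0$ this divergence equals
$$-\frac{a\eta^3}{4\theta_*}\Delta^2w+O(a^2),$$
which is not identically zero for small $a$. This contradiction shows that $\liminf_{\tau\to0}\tau^{-1}\sup_t\|V-\bar V\|>0$.

## 7. Proof of Theorem 2

By Theorem 1, it suffices to show that every strong solution of the one-dimensional polytropic NSF system extends to a regular one. In this section $y$ is the Lagrangian mass coordinate and $v=1/\rho$. The equations are
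$$
v_t=u_y,\qquad u_t+p_y=\zeta\Big(\frac{u_y}v\Big)_y,\qquad c_v\theta_t+pu_y=\chi\Big(\frac{\theta_y}v\Big)_y+\zeta\frac{u_y^2}v,\qquad p=\frac{R\theta}v .
$$

We use the theorem of Kazhikhov, Jiang and Li–Liang [14, Lemmas 1.1, 1.2 and Theorem 1.1]. It concerns any $H^1$ perturbation of the constant state with $\inf v_0>0$ and $\inf\theta_0>0$. For such data there is a unique global solution, $v$ and $\theta$ are bounded above and below by positive constants uniformly in time, and
$$
\sup_t\|(v-\rho_*^{-1},u,\theta-\theta_*)\|_{H^1}+\int_0^\infty\mathfrak d\,dt<\infty,\qquad\mathfrak d:=\|v_y\|^2+\|(u_y,\theta_y)\|_{H^1}^2.\tag{7.1}
$$
Our strong solution coincides with this one on its lifespan. It remains to bound the higher derivatives uniformly in time.

**The density.** The function $n=\zeta v_y/v-u$ satisfies $n_t=p_y=R\theta_y/v-(p/\zeta)(n+u)$. Hence
$$\partial_tn_y+(p/\zeta)n_y=(R\theta_y/v)_y-(p/\zeta)u_y-p_yv_y/v .$$
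By (7.1), the $L^2$ norm of the right side is at most $C(\mathfrak d^{1/2}+\|v_y\|_{L^4}^2)$. For every $\epsilon>0$,
$$\|v_y\|_{L^4}^2\le C\|v_y\|^{3/2}\|v_{yy}\|^{1/2}\le\epsilon\|v_{yy}\|+C_\epsilon\|v_y\| .$$
This inequality and the definition of $n$ also give $\|v_{yy}\|\le C(\|n_y\|+\|u_y\|+\|v_y\|)$. Since $p\ge c>0$, we obtain
$$\tfrac d{dt}\|n_y\|^2+c\|n_y\|^2\le C\mathfrak d .$$
Thus $v_y$ is bounded in $L^\infty_tH^1\cap L^2_tH^1$.

**Velocity and temperature.** Suppose that $f_t-(\kappa/v)f_{yy}=g$ with a constant $\kappa>0$. Differentiating once and testing with $-f_{yyy}$ gives
$$\tfrac d{dt}\|f_{yy}\|^2+c\|f_{yyy}\|^2\le C\big(\|g_y\|^2+\|v_y\|_\infty^2\|f_{yy}\|^2\big).$$
For $f=u$ we have $g=-p_y-\zeta u_yv_y/v^2$. This lies in $L^2_tH^1$, since $H^1(\mathbb R)$ is an algebra. Hence $u_y\in L^\infty_tH^1$.

For $f=\theta$ we then have $c_vg=-pu_y-\chi\theta_yv_y/v^2+\zeta u_y^2/v\in L^2_tH^1$. Hence $\theta_y\in L^\infty_tH^1$.

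Since $\partial_x=\rho\,\partial_y$, these bounds give a uniform $H^2$ bound in Eulerian coordinates. So the solution is regular for $s=2$.

For $s>2$, Proposition 6 at the level $s=2$ gives $\int_0^\infty m^2<\infty$. Then (3.3) bounds the $H^s$ norm uniformly in time. This proves regularity for every $s$, and in particular covers planar flows on $\mathbb R\times\mathbb T^2$.

The last statement of Theorem 2 follows from Theorem 1(a), (b) and (6.1). ∎
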